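\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{Omega results for Weyl's law on arithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the remainder in the pointwise Weyl law on a hyperbolic surface need not be bounded by $T^{1/2}$ times any power of $\log T$. At every CM point of every congruence surface defined over $\Q$, it takes values of both signs of size at least $T^{1/2}\exp(c\sqrt{\log T/\log\log T})$. The earlier lower bound, due to Karnaukh and to Jakobson and Polterovich, is $T^{1/2}(\log T)^{1/2-\varepsilon}$. The proof applies the resonance method to a Bessel transform of the spectral measure. We formulate it as a general criterion, which also applies to closed arithmetic hyperbolic $n$-manifolds defined by quadratic forms. There it gives $\Omega_\pm(T^{n-3/2}/\log T)$ for the pointwise remainder at rational points and, for $n\ge4$, $\Omega_\pm(T^{(n-2)/2}/\log T)$ for the remainder in the eigenvalue count.
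\end{abstract}
\maketitle

\section{Introduction}
Let $M=\Gamma\backslash\HH^n$ be a closed hyperbolic manifold and put $\rho=(n-1)/2$. Let $(\varphi_j)$ be an orthonormal basis of Laplace eigenfunctions, with eigenvalues $\rho^2+t_j^2$. Weyl's law describes the growth of the two sums
\[
N(T)=\sum_{0\le t_j\le T}1\qquad\text{and}\qquad N_z(T)=\sum_{0\le t_j\le T}|\varphi_j(z)|^2 .
\]
Their main terms come from the Plancherel measure of $\HH^n$, and we write $R(T)$ and $R_z(T)$ for the remainders. On the square torus, both remainders reduce to the error term of the Gauss circle problem. In negative curvature much less is known about them. The upper bound $O(T^{n-1}/\log T)$ goes back to B\'erard \cite{Be}. In the other direction, Karnaukh \cite{Ka} (for surfaces) and Jakobson and Polterovich \cite{JP} proved that
\begin{equation}\label{JP}
R_z(T)=\Omega\big(T^{(n-1)/2}(\log T)^{1/2-\varepsilon}\big).
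\end{equation}

For $n=2$ this has the shape of Hardy's lower bound in the circle problem, where the true order is believed to exceed the square root only by a power of the logarithm. It leaves open whether the same is true here:
\begin{quote}
On a hyperbolic surface, is $R_z(T)\ll T^{1/2}(\log T)^A$ for some $A$?
\end{quote}
Our main purpose is to answer this question in the negative. Selberg discovered that arithmeticity makes the global remainder $R(T)$ of a surface exceptionally large, namely $\Omega(T^{1/2}/\log T)$; see \cite{He}. That bound is smaller than \eqref{JP}, so it gives nothing new about $R_z(T)$. We show that arithmeticity enlarges the pointwise remainder as well, in every dimension. The results are as follows.

\begin{itemize}[leftmargin=*]
\item \textbf{Arithmetic surfaces.} At a CM point, $R_z(T)/T^{1/2}$ exceeds $\exp(c\sqrt{\log T/\log\log T})$ for arbitrarily large $T$, and so does its negative.
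\item \textbf{The pointwise law in higher dimensions.} At rational points, the exponent $(n-1)/2$ in \eqref{JP} can be raised to $n-3/2$, up to a logarithm. This is within a factor $T^{1/2}$ of B\'erard's upper bound.
\item \textbf{The eigenvalue count in higher dimensions.} For $n\ge4$ we prove a counterpart of Selberg's theorem, with exponent $(n-2)/2$.
\end{itemize}

All three results come from one criterion, Theorem \ref{main}. It turns the growth of a Bessel transform of the remainder near the imaginary axis into an omega result. On an arithmetic manifold this growth is forced by an integrality property of distances or lengths. For surfaces the transform grows at many rational frequencies, and we combine them by a resonator supported on integers with a prescribed large number of split prime factors.

\section{Main results}
For real $f$ and positive $V$, we write $f=\Omega_\pm(V)$ if $\limsup f/V>0$ and $\liminf f/V<0$. We put $e(x)=e^{2\pi ix}$. Implied constants may depend on $\Gamma$ and $z$.

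Let $\beta(t)\,dt$ be the Plancherel measure of $\HH^n$ on $[0,\infty)$, so that $\beta(t)=\frac{1}{2\pi}t\tanh\pi t$ when $n=2$. With $\Gamma_z$ the stabilizer of $z$, define
\[
R_z(T)=N_z(T)-|\Gamma_z|\int_0^T\beta(t)\,dt,\qquad R(T)=N(T)-\vol(M)\int_0^T\beta(t)\,dt .
\]
Thus all the smooth lower order terms are removed, and $R_z$ agrees up to $O(1)$ with the oscillatory remainder of \cite{JP}. The finitely many eigenvalues below $\rho^2$, which we call \emph{small}, have been omitted from the counts. They would change each remainder by a constant.

For $n=2$ we also allow $\Gamma$ to have torsion and cusps. In that case $N_z(T)$ includes the contribution $\frac1{4\pi}\sum_{\mathfrak a}\int_{-T}^T|E_{\mathfrak a}(z,\frac12+it)|^2dt$ of the Eisenstein series.

\subsection{Application to Arithmetic Manifolds}
Let $\mathcal O$ be a maximal order in an indefinite quaternion algebra over $\Q$, embedded in $M_2(\R)$, and let $\mathcal O^1$ be its group of elements of norm one. By a \emph{congruence group} we mean the image in $\mathrm{PSL}_2(\R)$ of a subgroup of $\mathcal O^1$ that contains a principal congruence subgroup. It is cocompact unless the algebra is $M_2(\Q)$. A \emph{CM point} is the fixed point in $\HH^2$ of an element of $\mathcal O$ with trace zero and positive norm.

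\begin{theorem}\label{surf}
Let $\Gamma$ be a congruence group and $z$ a CM point. Then
\[
R_z(T)=\Omega_\pm\left(T^{1/2}\exp\left(\frac1{32}\sqrt{\frac{\log T}{\log\log T}}\right)\right).
\]
\end{theorem}

\begin{corollary}\label{baire}
Let $\Gamma$ be a congruence group. With $1/32$ replaced by any smaller constant, the bound of Theorem \ref{surf} holds for all $z$ in a dense $G_\delta$ subset of $\HH^2$.
\end{corollary}

Next let $F\subset\R$ be a totally real number field. Let $\langle\cdot,\cdot\rangle$ be a symmetric bilinear form in $n+1$ variables with coefficients in $\mathcal O_F$. Assume that it has signature $(n,1)$, and that its conjugates under the embeddings $\tau\neq\mathrm{id}$ are positive definite. Realize $\HH^n$ as one sheet of $\langle x,x\rangle=-1$.

Let $\Gamma$ be a torsion-free subgroup of finite index in the group of matrices in $\mathrm{SL}_{n+1}(\mathcal O_F)$ that preserve the form and the sheet. If $M=\Gamma\backslash\HH^n$ is compact, we call it a \emph{standard arithmetic manifold}. Compactness is automatic when $F\ne\Q$. A point of $\HH^n$ is \emph{rational} if it is a real multiple of a vector in $F^{n+1}$. Such points are dense.

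\begin{theorem}\label{point}
Let $M$ be a standard arithmetic manifold of dimension $n\ge3$, and let $z$ be a rational point. Then
\[
R_z(T)=\Omega_\pm\big(T^{n-3/2}/\log T\big).
\]
\end{theorem}

\begin{theorem}\label{global}
Let $M$ be a standard arithmetic manifold of dimension $n\ge4$. Then
\[
R(T)=\Omega_\pm\big(T^{(n-2)/2}/\log T\big).
\]
\end{theorem}

\subsection{The General Framework}
Let $dE$ be a real signed Radon measure on $[0,\infty)$, and let $E(t)$ be the measure of $[0,t]$. We impose two hypotheses.
\begin{itemize}
\item[\bf H1)] The total variation of $dE$ on $[0,t]$ grows at most polynomially in $t$.
\item[\bf H2)] There is a Schwartz function $\phi\ge0$, positive on $[0,1]$, such that
\[
\int_0^\infty E(t)\phi(t-X)\,dt\ll1\qquad(X\ge0).
\]
\end{itemize}
With $K_\nu$ the modified Bessel function, define
\[
\Theta(s)=\int_{[0,\infty)}K_{it}(s)\,dE(t)\quad(\Re s>0),\qquad \omega_T=ie^{-i/T}\quad(T\ge2).
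\]

\begin{theorem}\label{main}
Assume H1 and H2, and fix $\xi>0$. Let $V:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded, with $V(2t)\ll V(t)$. Suppose that for every $T$ in an unbounded set there is a finite sum $W(t)=\sum_jc_je^{-it\ell_j}$, with $\ell_j\in[-1,1]$, such that the following hold with constants independent of $T$:
\begin{enumerate}
\item $\sum_j|c_j|\le T^{1/2}$;
\item $\int_I|W(t)|\,dt\ll T^{1/2}$ for every interval $I\subset\R$ of length $T^{1/2}$;
\item $\big|\sum_jc_j\,\Theta(\xi e^{\ell_j}\omega_T)\big|\gg V(T)\,T^{1/2}\log T$.
\end{enumerate}
Then $E(t)=\Omega_\pm(V(t))$.
\end{theorem}

We call $W$ the resonator. In the applications we specify $V(t)$ only for large $t$.

\section{Connections to earlier work}
\subsection{Comparison to known Omega results}
Theorem \ref{surf} replaces the factor $(\log T)^{1/2-\varepsilon}$ in \eqref{JP} by one that is larger than every power of $\log T$. Theorem \ref{point} improves \eqref{JP} by $T^{(n-2)/2}$, up to logarithms. On the other hand, \eqref{JP} needs no arithmetic hypothesis, and \cite{JP} also treats variable negative curvature.

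A large value of a single eigenfunction gives a jump of $R_z$. At CM points such values were found by Iwaniec and Sarnak \cite{IS} and by Mili\'cevi\'c \cite{Mi}. Mili\'cevi\'c's bound has the same shape as the exponential factor in Theorem \ref{surf}. The resulting jumps are only known to have size $T^{o(1)}$, so they miss the factor $T^{1/2}$. For certain arithmetic $3$-manifolds, Rudnick and Sarnak \cite{RS} obtained jumps of order $T$, to be compared with $T^{3/2}/\log T$ in Theorem \ref{point}. For large eigenfunctions in higher dimensions, see \cite{Do,BM}.

For the eigenvalue count on a general closed hyperbolic surface, Hejhal \cite{He} and Randol \cite{Ra} proved logarithmic lower bounds. Jakobson, Polterovich and Toth \cite{JPT} extended these to variable curvature. Selberg's bound for arithmetic surfaces was refined by Luo and Sarnak \cite{LS}. We know of no earlier bound with the exponent of Theorem \ref{global}.

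\subsection{An overview of the methods}
Deriving omega results from the boundary singularities of an exponential generating series is a classical device of Hardy and Szeg\H{o}; see \cite{Sz}. The integrality of traces underlies Selberg's theorem. The integrality of hyperbolic cosines of distances was used by Phillips and Rudnick \cite{PR} in the hyperbolic lattice point problem.

The resonance method is due to Soundararajan \cite{So}, and Mili\'cevi\'c \cite{Mi} applied it to Hecke eigenvalues. Our resonator is instead a Dirichlet polynomial in the spectral parameter $t$. The Bessel function multiplies it by an oscillating factor that behaves like $t^{it}$. As a result, the frequency $\log(a/q)$ detects the additive character $e(a\,\cdot/q)$ on the geometric side, and no diophantine approximation of the individual distances is needed. The local densities that appear are not all positive. We remove the unwanted terms with Vinogradov's bilinear inequality.

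\section{Preliminary Lemmas}
We first recall the trace formulae; see \cite[Chapters 1 and 7]{Iw} for cofinite surfaces and \cite{Ga} for closed manifolds. Let $h$ be even, entire, and rapidly decreasing in horizontal strips. Define $g$ and $k$ by
\[
g(u)=\frac1{2\pi}\int_\R h(t)e^{-itu}\,dt=\int_{\R^{n-1}}k\big(\cosh u+\tfrac12|v|^2\big)\,dv .
\]
Then $k(1)=\int_0^\infty h(t)\beta(t)\,dt$. If $g(u)=0$ for $|u|\ge r_0$, then $k(\cosh r)=0$ for $r\ge r_0$.

Let $dN_{z,w}$ be the measure $\sum_j\varphi_j(z)\overline{\varphi_j(w)}\delta_{t_j}$ on $[0,\infty)\cup i(0,\rho]$, together with its Eisenstein part if there are cusps. It satisfies $|dN_{z,w}|\le\frac12(dN_{z,z}+dN_{w,w})$. The pre-trace formula is
\begin{equation}\label{pre}
\sum_{\gamma\in\Gamma}k(\cosh d(z,\gamma w))=\int h\,dN_{z,w}.
\end{equation}
Writing $r_\gamma=d(z,\gamma z)$, we obtain
\begin{equation}\label{preR}
\int h\,dR_z=\sum_{\gamma\notin\Gamma_z}k(\cosh r_\gamma)-\sum_{\text{small}}h(t_j)|\varphi_j(z)|^2 .
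\end{equation}
For a closed oriented manifold, the Selberg trace formula reads
\begin{equation}\label{trace}
\int h\,dR=\sum_{\{\gamma\}\ne1}\frac{\ell^0_\gamma\,e^{-\rho\ell_\gamma}}{\det(1-e^{-\ell_\gamma}m_\gamma)}\,g(\ell_\gamma)-\sum_{\text{small}}h(t_j).
\end{equation}
Here $\{\gamma\}$ runs over conjugacy classes, $\ell_\gamma$ is the length, $\ell_\gamma^0$ is the primitive length, and $m_\gamma\in\mathrm{SO}(n-1)$ is the holonomy.

Since $K_{it}(s)=\frac12\int_\R e^{-s\cosh u+itu}du$, a Gaussian integral shows that for $\Re s>0$ we may take
\begin{equation}\label{triple}
h(t)=K_{it}(s),\qquad g(u)=\tfrac12e^{-s\cosh u},\qquad k(x)=\tfrac12\Big(\frac{s}{2\pi}\Big)^{\rho}e^{-sx}.
\end{equation}
If $|s|\asymp1$, the small eigenvalues then contribute $O(1)$ to \eqref{preR} and \eqref{trace}, because $K_\nu(s)$ is continuous for $|\arg s|<\pi$.

\begin{lemma}\label{hyp}
The functions $E=R_z$ and, for a closed manifold, $E=R$ satisfy H1 and H2.
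\end{lemma}
\begin{proof}
H1 follows from Weyl's law. Choose $r_0>0$ smaller than every nonzero $r_\gamma$, respectively every $\ell_\gamma$. Choose an even $\phi\ge0$, positive on $[0,1]$, whose Fourier transform is smooth and supported in $(-r_0,r_0)$.

Take $h(t)=\int_{-X}^X\phi(t-u)\,du$. The geometric sums in \eqref{preR} and \eqref{trace} vanish, and the small eigenvalues contribute $O(1)$ uniformly in $X$. Hence
\[
\int_0^\infty E(t)\big(\phi(t-X)-\phi(t+X)\big)\,dt=\int h\,dE\ll1 .
\]
The term containing $\phi(t+X)$ is $O(1)$ by H1.
\end{proof}

For $\nu\notin\Z$ we have the standard expansion
\begin{equation}\label{series}
K_\nu(s)=\frac12\sum_{\pm}\Gamma(\pm\nu)\Big(\frac s2\Big)^{\mp\nu}\sum_{m\ge0}\frac{(s^2/4)^m}{m!\,(1\mp\nu)_m}.
\end{equation}

\begin{lemma}\label{bessel}
Fix $\xi>0$, and let $T\ge2$ and $|\ell|\le1$. Put $A(t)=\frac12\Gamma(it)(\xi\omega_T/2)^{-it}$ and write
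\[
K_{it}(\xi e^\ell\omega_T)=A(t)e^{-it\ell}+B_\ell(t).
\]
Uniformly for $t\ge3$,
\[
|A(t)|+|A'(t)|+t\,|B_\ell'(t)|\ll t^{-1/2}(\log t)\,e^{-t/T}.
\]
For $0\le t\le3$ we have $\frac{\partial}{\partial t}K_{it}(\xi e^\ell\omega_T)\ll1$.
\end{lemma}
\begin{proof}
Let $t\ge3$, and let $w$ be complex with $|w-t|\le1/\log t$. Stirling's formula gives $\Gamma(\pm iw)\ll t^{-1/2}e^{-\pi t/2}$. Since $\arg\omega_T=\pi/2-1/T$, it follows that $A(w)\ll t^{-1/2}e^{-t/T}$.

Now take $\nu=iw$ in \eqref{series}. We have $|(1\mp iw)_m|\ge(t-1)^m$, so both inner series are $1+O(1/t)$. The term with the lower sign is $O(e^{-2t})$. Thus $B_\ell(w)\ll t^{-3/2}e^{-t/T}$. Cauchy's estimate gives the bounds for the derivatives. The last assertion follows by compactness.
\end{proof}

The next lemma is a form of Vinogradov's bilinear inequality.

\begin{lemma}\label{bilinear}
Let $b,v$ be coprime integers, and let $2\le X\le v$ and $X\le T$. Let $\alpha_m,\alpha'_m$ be supported on $X\le m\le T$, with $|\alpha_m|,|\alpha'_m|\le1/m$. Then
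\[
\sum_{(m_1,m_2)=1}\alpha_{m_1}\alpha'_{m_2}\,e\Big(\frac{bm_1m_2}{v}\Big)\ll\frac{\sqrt v}{X}(\log T)^3 .
\]
\end{lemma}
\begin{proof}
Detect the coprimality by $\sum_{f\mid(m_1,m_2)}\mu(f)$. For fixed $f\le T$ and a class $c\bmod v$, let $x_c$ be the sum of $\alpha_m$ over $m\equiv c\pmod v$ with $f\mid m$. Define $x_c'$ likewise. Then
\[
\max_c|x_c|\le\frac1X+\frac{\log T}{v}\ll\frac{\log T}X,\qquad\sum_c|x_c|\ll\frac{\log T}f .
\]
Hence $\sum_c|x_c|^2\ll(\log T)^2/(fX)$, and the same holds for $x'_c$. The matrix $(e(bc_1c_2/v))_{c_1,c_2}$ has operator norm $\sqrt v$. Summing over $f$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}
\subsection{A key proposition}
For $W(t)=\sum_jc_je^{-it\ell_j}$ with $|\ell_j|\le1$, put
\[
\|c\|=\sum_j|c_j|,\qquad W^*(t)=\int_\R\frac{|W(t+u)|}{1+u^2}\,du .
\]
Note that $W^*(t')\asymp W^*(t)$ whenever $|t-t'|\le1$.

\begin{proposition}\label{key}
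Assume H1. For $T\ge2$,
\[
\sum_jc_j\,\Theta(\xi e^{\ell_j}\omega_T)\ll\|c\|+\int_3^\infty|E(t)|\Big(W^*(t)+\frac{\|c\|}t\Big)\frac{\log t}{\sqrt t}\,e^{-t/T}dt .
\]
\end{proposition}
\begin{proof}
Integration by parts gives $\Theta(s)=-\int_0^\infty E(t)\frac{\partial}{\partial t}K_{it}(s)\,dt$. By Lemma \ref{bessel}, the range $t\le3$ contributes $O(\|c\|)$. For $t\ge3$,
\[
\frac{\partial}{\partial t}\sum_jc_jK_{it}(\xi e^{\ell_j}\omega_T)=A'(t)W(t)+A(t)W'(t)+\sum_jc_jB'_{\ell_j}(t).
\]
We have $W=W*\chi$ for a fixed Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-1,1]$. Therefore $|W|+|W'|\ll W^*$. The proposition now follows from Lemma \ref{bessel}.
\end{proof}

\subsection{Deducing Theorem \ref{main} from Proposition \ref{key}}
Suppose that the conclusion fails. Replacing $E$ by $-E$ if necessary, we may assume that $\limsup E/V\le0$. Given $\varepsilon>0$, there is then $C_\varepsilon\ge1$ such that
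\[
E(t)\le V_\varepsilon(t):=\varepsilon V(t)+C_\varepsilon\qquad(t\ge0).
\]
The implied constants below do not depend on $\varepsilon$.

We have $|E|\le2V_\varepsilon-E$. Integrate this against $\phi(t-X)$. By H2 and the doubling property of $V$,
\begin{equation}\label{L1}
\int_X^{X+1}|E(t)|\,dt\ll V_\varepsilon(X)\qquad(X\ge0).
\end{equation}
Condition (2) gives $\int_X^{2X}W^*(t)\,dt\ll X+T^{1/2}$. For $X=3\cdot2^m$, divide $[X,2X]$ into unit intervals. Then \eqref{L1} and condition (1) give
\[
\int_X^{2X}|E(t)|\Big(W^*(t)+\frac{\|c\|}t\Big)dt\ll V_\varepsilon(X)\,(X+T^{1/2}).
\]
By Proposition \ref{key},
\[
\sum_jc_j\,\Theta(\xi e^{\ell_j}\omega_T)\ll T^{1/2}+\sum_{X=3\cdot2^m}V_\varepsilon(X)(X+T^{1/2})\frac{\log X}{\sqrt X}e^{-X/T}\ll V_\varepsilon(T)\,T^{1/2}\log T .
\]
Comparison with condition (3) shows that $V(T)\ll\varepsilon V(T)+C_\varepsilon$ for arbitrarily large $T$. Since $V(T)\to\infty$, this is false for small $\varepsilon$. \qed

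\section{Arithmetic Surfaces: Proof of Theorem \ref{surf}}
Let $z$ be fixed by $J\in\mathcal O$, where $\tr J=0$ and $\det J=D>0$. Put $\kappa=2D$ and $\xi=2\pi\kappa$. With $\bar\gamma$ the quaternion conjugate, $Q(\gamma)=-\tr(J\gamma J\bar\gamma)$ is an integral quadratic form on $\mathcal O$. For $\gamma\in\mathcal O^1$,
\begin{equation}\label{Q}
Q(\gamma)=\kappa\cosh r_\gamma .
\end{equation}
Indeed, after conjugating in $\mathrm{SL}_2(\R)$ we may take $z=i$ and $J=\pm\sqrt D\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Both sides then equal $D\tr(\gamma\gamma^{\mathrm t})$.

Call a prime \emph{good} if it splits in $\Q(\sqrt{-D})$ and does not divide $\kappa$, the level of $\Gamma$, or the discriminant of the algebra. Throughout this section, $\Theta$ is formed with $E=R_z$.

\subsection{The transform at rational frequencies}
\begin{lemma}\label{rational}
Let $q$ be a product of distinct good primes, and put $q^+=\prod_{p\mid q}(p+1)$. Let $a\ge1$ be coprime to $q$, with $|\log(a/q)|\le1$. Then
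\[
\Theta\Big(\xi\frac aq\omega_T\Big)=C_0\,T\,\sqrt{\frac qa}\;\frac1{q^+}\sum_{\substack{\nu\bmod q\\ \nu^2\equiv1}}e\Big(\frac{\kappa a\nu}q\Big)+O(q^3T^{3/4}),
\]
where $C_0\ne0$ depends only on $\Gamma$ and $J$.
\end{lemma}
\begin{proof}
Put $x=\xi a/q\asymp1$ and $s=x\omega_T=ix+y$. Then
\begin{equation}\label{y}
y=2x\sin\big(\tfrac1{2T}\big)\,e^{-i/(2T)}=x/T+O(T^{-2}).
\end{equation}
By \eqref{preR}, \eqref{triple} and \eqref{Q},
\begin{equation}\label{theta}
\Theta(s)=\frac12\Big(\frac s{2\pi}\Big)^{1/2}\sum_{\gamma\in\Gamma}e\Big(-\frac{aQ(\gamma)}q\Big)e^{-y\cosh r_\gamma}+O(1).
\end{equation}

\emph{Step 1: counting in congruence classes.} We have $\mathcal O/q\mathcal O\cong M_2(\Z/q\Z)$. By strong approximation \cite[Chapter III]{Vi}, $\Gamma$ maps onto $\mathrm{SL}_2(\Z/q\Z)/\{\pm1\}$. Let $\Gamma_q$ be the kernel. It has index at most $q^3$, and $Q\bmod q$ is constant on its cosets.

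Fix $\gamma_0\in\Gamma$. Apply \eqref{pre} to the group $\Gamma_q$, the points $z$ and $\gamma_0z$, and the kernel $e^{-y\cosh r}$. By \eqref{triple}, its transform is $h(t)=2(2\pi/y)^{1/2}K_{it}(y)$, and $h(i/2)=2\pi e^{-y}/y$.

Every nonzero eigenvalue of $\Gamma_q$ is at least $3/16$. This is Selberg's theorem \cite{Se}, transferred to division algebras by the Jacquet--Langlands correspondence \cite{JL}. So the rest of the spectrum has $t\in[0,\infty)\cup i(0,\frac14]$. For such $t$ with $|t|\le1$, we have $|K_{it}(y)|\le K_{1/4}(\Re y)\ll T^{1/4}$. For $t\ge1$, \eqref{series} gives $K_{it}(y)\ll e^{-t}$. Thus $h(t)\ll T^{3/4}e^{-|t|}$ on this part of the spectrum.

Since $\Gamma_q$ is normal in $\Gamma$, its diagonal spectral measures at $z$ and $\gamma_0z$ coincide. They give mass $O(X^2)$ to $\{|t|\le X\}$ for $X\ge1$, uniformly in $q$. To see this, note that the heat kernel of $\HH^2$ is positive. Its sum over $\Gamma_q$ at time $X^{-2}$ is therefore at most its sum over $\Gamma$, which is $O(X^2)$. We conclude that
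\begin{equation}\label{coset}
\sum_{\gamma\in\Gamma_q\gamma_0}e^{-y\cosh r_\gamma}=\frac{2\pi e^{-y}}{y\,[\Gamma:\Gamma_q]\vol(\Gamma\backslash\HH^2)}+O(T^{3/4}).
\end{equation}

\emph{Step 2: the local densities.} Let $p\mid q$. Since $p$ splits, $J$ is conjugate modulo $p$ to $\operatorname{diag}(\lambda,-\lambda)$, where $\lambda^2=-D$. In these coordinates, for $\gamma=(\gamma_{ij})\in\mathrm{SL}_2(\mathbb F_p)$,
\[
Q(\gamma)=\kappa\nu,\qquad\nu=\gamma_{11}\gamma_{22}+\gamma_{12}\gamma_{21}.
\]
Prescribing $\nu$ means prescribing $\gamma_{11}\gamma_{22}=(\nu+1)/2$ and $\gamma_{12}\gamma_{21}=(\nu-1)/2$. There are $(p-1)^2$ solutions if $\nu\ne\pm1$, and $(p-1)^2+p(p-1)$ solutions if $\nu=\pm1$. So for $p\nmid b$, the mean of $e(bQ(\gamma)/p)$ over $\mathrm{SL}_2(\mathbb F_p)$ equals
\[
\frac{e(b\kappa/p)+e(-b\kappa/p)}{p+1}.
\]
By the Chinese remainder theorem, the mean of $e(-aQ(\gamma)/q)$ over $\Gamma/\Gamma_q$ is $(q^+)^{-1}\sum_{\nu^2\equiv1}e(\kappa a\nu/q)$.

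Insert this and \eqref{coset} into \eqref{theta}, and use $s^{1/2}e^{-y}/y=e^{i\pi/4}x^{-1/2}T+O(1)$. The lemma follows, with $C_0=e^{i\pi/4}\sqrt{\pi/(2\xi)}\big/\vol(\Gamma\backslash\HH^2)$.
\end{proof}

\subsection{The resonator}
Let $T$ be large, and put
\[
Y=(\log T)^{32},\qquad L=\Big\lfloor\frac{\log T}{768\log\log T}\Big\rfloor .
\]
Let $\mathcal P$ be the set of good primes in $(Y,Y^{3/2}]$. Mertens' theorem for progressions gives
\[
S:=\sum_{p\in\mathcal P}\frac1p=\frac12\log\frac32+o(1).
\]
In particular $1/5<S<1$.

Let $\mathcal M_l$ be the set of products of $l$ distinct primes of $\mathcal P$, and put $F_l=S^l/l!$. Every element of $\mathcal M_L$ is at most $Y^{3L/2}\le T^{1/16}$. If $l\le L$ and $f$ has at most $2L$ prime factors, then
\begin{equation}\label{mass}
\frac12F_l\le\frac{(S-3L/Y)^l}{l!}\le\sum_{m\in\mathcal M_l,\ (m,f)=1}\frac1m\le F_l ,
\end{equation}
as one sees by choosing the primes one at a time. Also $q\le q^+\le2q$ for $q\in\mathcal M_l$.

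Put $\delta=1/(20\kappa)$. Fix a smooth $\psi:\R\to[0,1]$ that is supported in $[-\delta,\delta]$ and equals $1$ on $[-\delta/2,\delta/2]$. With $Z=\sum_{m\in\mathcal M_L}1/m\asymp F_L$, define
\[
W(t)=\frac1Z\sum_{m,m'\in\mathcal M_L}\frac{\psi(\log(m/m'))}{\sqrt{mm'}}\Big(\frac m{m'}\Big)^{-it}.
\]
By Cauchy's inequality, $\|c\|\le|\mathcal M_L|\le T^{1/16}$. This is condition (1) of Theorem \ref{main}.

Write $\psi(u)=\int\widehat\psi(w)e^{iuw}dw$ and $\mathcal D(t)=\sum_{m\in\mathcal M_L}m^{-1/2-it}$. Then
\[
W(t)=\frac1Z\int\widehat\psi(w)\,|\mathcal D(t-w)|^2\,dw.
\]
The mean value theorem for Dirichlet polynomials \cite{MV} gives $\int_I|\mathcal D|^2\ll(|I|+T^{1/16})Z$ for every interval $I$. Condition (2) follows.

For condition (3), write $m=da$ and $m'=dq$ with $d=(m,m')$. The error terms from Lemma \ref{rational} total $O(T^{1/16}\,T^{3/16}\,T^{3/4})=O(T)$. Hence
\begin{equation}\label{sumtheta}
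\sum_jc_j\,\Theta(\xi e^{\ell_j}\omega_T)=C_0T\,\Sigma+O(T),
\end{equation}
where
\[
\Sigma=\frac1Z\sum_{l=0}^L\ \sum_{\substack{d\in\mathcal M_{L-l},\ a,q\in\mathcal M_l\\ d,a,q\text{ pairwise coprime}}}\frac{\psi(\log(a/q))}{d\,a\,q^+}\sum_{\substack{\nu\bmod q\\ \nu^2\equiv1}}e\Big(\frac{\kappa a\nu}q\Big).
\]
Let $\Sigma_0$ be the part with $\nu\equiv\pm1\pmod q$, and let $\Sigma_1$ be the rest. We compare both with
\[
G=\sum_{l=0}^L\frac{F_{L-l}F_l^2}{F_L}=\sum_{l=0}^L\binom Ll\frac{S^l}{l!}.
\]

\begin{lemma}\label{S0}
The sum $\Sigma_0$ is positive, and $\Sigma_0\gg G/\log T$.
\end{lemma}
\begin{proof}
If $\psi(\log(a/q))\ne0$, then $2\pi\kappa|a/q-1|\le1$. As $\kappa$ is an integer, the residues $\nu\equiv\pm1$ then contribute at least $1$ to the innermost sum.

Divide $[0,\log T]$ into $O(\log T)$ intervals of length at most $\delta/2$, and sort the elements of $\mathcal M_l$ by their logarithms. Cauchy's inequality and \eqref{mass} give
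\[
\sum_{a,q\in\mathcal M_l}\frac{\psi(\log(a/q))}{aq}\gg\frac{F_l^2}{\log T}.
\]
For $l\ge1$, the pairs with $(a,q)>1$ contribute at most
\[
F_{l-1}^2\sum_{p>Y}p^{-2}\ll F_l^2L^2/Y,
\]
which is negligible. For each remaining pair, the sum of $1/d$ is at least $F_{L-l}/2$ by \eqref{mass}. Summing over $l$ proves the lemma.
\end{proof}

\begin{lemma}\label{S1}
We have $\Sigma_1\ll G/(\log T)^2$.
\end{lemma}
\begin{proof}
Fix $l,d,q$ and $\nu\not\equiv\pm1$. Write $q=q_1q_2$, where $\nu\equiv1\pmod{q_1}$ and $\nu\equiv-1\pmod{q_2}$. Let $v$ be whichever of $q_1,q_2$ has fewer prime factors (either one in case of a tie), and let $r$ be that number. Then
\[
1\le r\le l/2,\qquad Y^r\le v\le Y^{3r/2}.
\]
At most $2L^r$ residues $\nu$ give the same $r$.

If $v=q_1$, then $\nu+1$ is a multiple of $q_2$ and is coprime to $v$. If $v=q_2$, then $\nu-1$ is a multiple of $q_1$ and is coprime to $v$. In either case,
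\[
e\Big(\frac{\kappa a\nu}q\Big)=e\Big(\frac{ba}v\Big)\,e\Big(\pm\frac{\kappa a}q\Big)\qquad\text{with }(b,v)=1,
\]
where $b$ and the sign do not depend on $a$. Apply Fourier inversion to the fixed smooth functions $\psi(u)e(\pm\kappa e^u)$. The sum over $a$ is then
\begin{equation}\label{asum}
\ll\sup_{w\in\R}\Big|\sum_{a\in\mathcal M_l,\ (a,dq)=1}a^{-1+iw}\,e\Big(\frac{ba}v\Big)\Big|.
\end{equation}

Each $a\in\mathcal M_l$ has exactly $l!/(r!^2(l-2r)!)\ge1$ factorizations $a=m_1m_2m_3$ with $m_1,m_2\in\mathcal M_r$ and $m_3\in\mathcal M_{l-2r}$. Fix $m_3$. The only condition linking $m_1$ and $m_2$ is then $(m_1,m_2)=1$, and $bm_3$ is coprime to $v$. Lemma \ref{bilinear} with $X=Y^r$ shows that \eqref{asum} is
\[
\ll F_{l-2r}\,Y^{-r/4}(\log T)^3\le F_l\,(5L)^{2r}\,Y^{-r/4}(\log T)^3 .
\]
Now sum over $\nu$, $q$, $d$ and $l$, using \eqref{mass}. This gives
\[
\Sigma_1\ll G\,(\log T)^3\sum_{r\ge1}\big(25L^3Y^{-1/4}\big)^r\ll G\,(\log T)^{-2},
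\]
because $L\le\log T$ and $Y^{1/4}=(\log T)^8$.
\end{proof}

\subsection{Completion of the proof}
Keep only the term $l=\lfloor\sqrt{LS}\rfloor$ in $G$. Stirling's formula gives
\[
G\ge\frac{((L-l)S)^l}{l!^2}=\exp\big((2+o(1))\sqrt{LS}\big).
\]
Since $4S/768>1/960>1/32^2$, we have
\[
G\ge(\log T)^2\exp\left(\frac1{32}\sqrt{\frac{\log T}{\log\log T}}\right)
\]
for large $T$. By \eqref{sumtheta} and Lemmas \ref{S0} and \ref{S1},
\[
\Big|\sum_jc_j\,\Theta(\xi e^{\ell_j}\omega_T)\Big|\gg\frac{TG}{\log T}.
\]
So condition (3) holds with $V(T)=T^{1/2}\exp\big(\frac1{32}\sqrt{\log T/\log\log T}\big)$. Theorem \ref{surf} now follows from Lemma \ref{hyp} and Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{baire}]
Let $V_0$ be the function above with the smaller constant. The points with trivial stabilizer form a dense open set, on which $R_z(T)$ is continuous in $z$. For each $m\in\mathbb N$ and each sign, consider those $z$ in this set for which $\pm R_z(T)>V_0(T)$ for some $T\ge m+3$. They form an open set. It is dense by Theorem \ref{surf}, since CM points are dense. Now apply Baire's theorem.
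\end{proof}

\section{The Pointwise Law in Higher Dimensions: Proof of Theorem \ref{point}}
Let $v\in\mathcal O_F^{n+1}$ be a nonzero multiple of $z$, and put $\kappa=-\langle v,v\rangle>0$. Then
\[
Q(\gamma):=-\langle v,\gamma v\rangle=\kappa\cosh r_\gamma\in\mathcal O_F .
\]
For $\tau\ne\mathrm{id}$ the conjugate form is definite, so Cauchy's inequality gives $|\tau(Q(\gamma))|\le|\tau(\kappa)|$.

By Minkowski's theorem there is a positive $\theta\in\mathcal O_F$ with $\sum_{\tau\ne\mathrm{id}}|\tau(\theta\kappa)|\le1/6$. If $F=\Q$, take $\theta=1$. The trace of $\theta Q(\gamma)$ is an integer, so $\theta Q(\gamma)$ lies within $1/6$ of an integer. Therefore
\begin{equation}\label{pos}
\Re\,e(-\theta Q(\gamma))\ge\tfrac12\qquad(\gamma\in\Gamma).
\end{equation}

Put $\xi=2\pi\theta\kappa$ and $s=\xi\omega_T=i\xi+y$. As in \eqref{y}, $\Re y\asymp1/T$ and $\Im y\ll T^{-2}$. By \eqref{preR} and \eqref{triple},
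\[
\Theta(s)=\frac12\Big(\frac s{2\pi}\Big)^\rho\sum_{\gamma\in\Gamma}e(-\theta Q(\gamma))\,e^{-y\cosh r_\gamma}+O(1).
\]
Since $M$ is compact, a comparison of volumes gives $\#\{\gamma:\cosh r_\gamma\le X\}\asymp X^{n-1}$ for $X\ge1$. Replacing $y$ by $\Re y$ therefore changes the sum by
\[
\ll T^{-2}\sum_\gamma\cosh r_\gamma\;e^{-\Re y\cosh r_\gamma}\ll T^{n-2}.
\]
By \eqref{pos}, the modified sum has real part $\gg T^{n-1}$. Hence $|\Theta(\xi\omega_T)|\gg T^{n-1}$. Theorem \ref{main} applies with $W=1$ and $V(T)=T^{n-3/2}/\log T$. \qed

\section{The Eigenvalue Count: Proof of Theorem \ref{global}}
An indefinite rational quadratic form in at least five variables is isotropic, and then the quotient has cusps. Since $M$ is compact and $n\ge4$, we have $F\ne\Q$.

Let $H'$ be the product of the special orthogonal groups of the conjugate forms, each isomorphic to $\mathrm{SO}(n+1)$. Put $H=\mathrm{SO}(n-1)\times H'$. Each nontrivial conjugacy class of $\Gamma$ determines the conjugacy class $[\gamma]$ of $(m_\gamma,(\tau(\gamma))_{\tau\ne\mathrm{id}})$ in $H$.

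\begin{lemma}\label{equi}
For every continuous class function $\Phi$ on $H$,
\[
\sum_{\{\gamma\}\text{ primitive},\ \ell_\gamma\le X}\Phi([\gamma])=\Big(\int_H\Phi+o(1)\Big)\frac{e^{2\rho X}}{2\rho X},
\]
where $H$ carries its Haar probability measure.
\end{lemma}
\begin{proof}
For $\Phi=1$ this is the prime geodesic theorem \cite{Ga}. Parry and Pollicott \cite[Chapter 8]{PP} proved the following: if a compact group extension of an Anosov flow is topologically weak mixing, then the holonomy classes of the closed orbits are equidistributed with respect to Haar measure.

We apply this to the diagonal flow on $\Gamma\backslash(\mathrm{SO}_0(n,1)\times H')$. It is an $H$-extension of the geodesic flow, and its holonomy classes are the $[\gamma]$. By Borel's density theorem \cite{Bo}, $\Gamma$ is Zariski dense in the restriction of scalars from $F$ to $\Q$ of the special orthogonal group. Compact linear groups are real algebraic, so $\Gamma$ projects densely into $H'$. Hence $\mathrm{SO}_0(n,1)$ acts ergodically on the quotient, and the flow is mixing by the Howe--Moore theorem \cite{HM}.
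\end{proof}

We have $\tr\gamma=2\cosh\ell_\gamma+\tr m_\gamma$ and $\tr\gamma\in\mathcal O_F$. For $\theta\in\mathcal O_F$, the sum of the conjugates of $\theta\tr\gamma$ is an integer. Therefore
\[
e(-2\theta\cosh\ell_\gamma)=e\Big(\theta\tr m_\gamma+\sum_{\tau\ne\mathrm{id}}\tau(\theta)\tr\tau(\gamma)\Big)=:\Phi_\theta([\gamma]).
\]
Here $\Phi_\theta$ is a continuous class function on $H$, and
\[
\int_H\Phi_\theta=I_{n-1}(\theta)\prod_{\tau\ne\mathrm{id}}I_{n+1}(\tau(\theta)),\qquad I_m(x)=\int_{\mathrm{SO}(m)}e(x\tr u)\,du .
\]

Each $I_m$ is entire of exponential type, with $I_m(0)=1$. By Jensen's formula it has $O(X)$ zeros in $[-X,X]$. So the integral vanishes for only $O(X)$ of the $\theta\in\mathcal O_F$ whose conjugates all lie in $[-X,X]$. There are $\gg X^{[F:\Q]}\ge X^2$ such $\theta$, and half of the nonzero ones are positive. We may therefore fix $\theta>0$ with $\int_H\Phi_\theta\ne0$.

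Put $\xi=4\pi\theta$ and $\xi\omega_T=i\xi+y$, and form $\Theta$ with $E=R$. By \eqref{trace} and \eqref{triple},
\[
\Theta(\xi\omega_T)=\frac12\sum_{\{\gamma\}\ne1}\ell^0_\gamma\,e^{-\rho\ell_\gamma}\big(1+O(e^{-\ell_\gamma})\big)\Phi_\theta([\gamma])\,e^{-y\cosh\ell_\gamma}+O(1).
\]
Recall that $|y|\sim\Re y\sim\xi/T$. By the prime geodesic theorem, the nonprimitive classes and the terms $O(e^{-\ell_\gamma})$ contribute $o(T^\rho)$. Lemma \ref{equi} and partial summation now give
\begin{align*}
\Theta(\xi\omega_T)&=\frac12\Big(\int_H\Phi_\theta\Big)\int_0^\infty e^{\rho u-y\cosh u}\,du+o(T^\rho)\\
&=\frac12\Big(\int_H\Phi_\theta+o(1)\Big)\Gamma(\rho)\Big(\frac{2T}\xi\Big)^\rho .
\end{align*}
Theorem \ref{main} applies with $W=1$ and $V(T)=T^{\rho-1/2}/\log T$. Since $\rho-\frac12=\frac{n-2}2$, this proves Theorem \ref{global}. \qed

\section{Concluding remarks}
We have not tried to optimize the constant $1/32$. Formally, the terms $\nu\equiv\pm1$ in Lemma \ref{rational} resemble the coefficients of $\zeta(\frac12+it)L(\frac12-it,\chi)$, where $\chi$ is the quadratic character of $\Q(\sqrt{-D})$. This explains why Theorem \ref{surf} has the shape of Soundararajan's bound \cite{So} for the zeta function, although the proof does not rely on the resemblance.

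Theorem \ref{surf} uses the congruence property through the uniform spectral gap, and it is proved only for algebras over $\Q$. It says nothing about almost every point in the sense of measure. Theorems \ref{point} and \ref{global} need no congruence condition. None of the three results determines the true order of the remainder. In particular, Poisson statistics for the eigenvalues would suggest the exponent $(n-1)/2$ in Theorem \ref{global}, which our argument does not reach.

\end{document}
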